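\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Short Proofs of (Almost) Efficiency in Bilateral Trading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blumrosen and Dobzinski proved that a posted price achieves a $1-1/e$ fraction of the optimal welfare in bilateral trade, and that a random price does so knowing only the seller's distribution. We give a three-line proof of their theorem, for their own mechanism and for arbitrary distributions. The proof counts only the buyer's surplus, and it identifies a deterministic price that works. We also give a second short proof that uses no quantiles and no calculus. It analyzes a mechanism of Cai and Wu by completing a square, and recovers their stronger ratio of $2/3$.
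\end{abstract}

\section{Introduction}

In bilateral trade, a seller holds an item that a buyer may want. Their values are private and independent, and the designer would like the item to end up with the agent who values it more. Myerson and Satterthwaite \cite{MS83} showed that this is impossible in general if the mechanism must be \emph{individually rational}, \emph{budget balanced} and \emph{incentive compatible}.

Posting a price meets all three requirements, and it is even dominant-strategy incentive compatible (DSIC). Blumrosen and Dobzinski \cite{BD21} showed that a good price loses at most a $1/e$ fraction of the optimal welfare. Our goal is a simpler proof of this fact. The mechanisms and the approximation ratios below are known; our contribution is the analysis.

\subsection{The Main Results}

The main theorem of \cite{BD21} has a deterministic form and a stronger, randomized form.

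\vspace{0.1in} \noindent \textbf{Theorem 1:} Whatever the two distributions are, some posted price yields at least $1-1/e$ of the optimal welfare.

\vspace{0.1in} \noindent \textbf{Theorem 2:} From the seller's distribution alone one can construct a random price whose expected welfare is at least $1-1/e$ of the optimum, simultaneously for all distributions of the buyer.

\vspace{0.1in} \noindent The simplest earlier proof that we know is the original analysis of the \emph{Random-Quantile mechanism} \cite[Theorem 4.1]{BD21}. It fixes the buyer's value, truncates the seller's distribution at that value, and proves an auxiliary claim that truncation cannot improve the ratio. It then estimates the contributions of the buyer and of the seller separately in the truncated instance.

Section \ref{sec:quantile} replaces all of these steps with one observation: \emph{the optimal gain from trade against a seller of value $v$ equals the buyer's surplus from an option to buy at price $v$}. The optimum and the mechanism can therefore be measured by integrals of the same function, one over $[0,1]$ and one over $[1/e,1]$, and the theorem follows by subtraction. From the original argument we keep the cancellation of an acceptance probability $x$ against the density $1/x$. The proof also shows that in Theorem 1 one may post the price that the buyer would pick before learning his value.

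Section \ref{sec:uniform} proves both theorems again, independently, and dispenses with the quantile function and the logarithmic distribution as well. It establishes the following result of Cai and Wu \cite{CW23}, which suffices because $2/3>1-1/e$.

\vspace{0.1in} \noindent \textbf{Theorem 3:} A price drawn uniformly between zero and three times the seller's mean value yields at least $2/3$ of the optimal welfare in expectation.

\vspace{0.1in} \noindent Our proof of Theorem 3 consists of the inequality $(\ell-1)^2\geq 0$ and one use of independence. It needs no description of the worst-case instance.\footnote{As we recall it, the proof in \cite{CW23} reduces to a two-point seller and a deterministic buyer, and then verifies the resulting inequality. Nothing below depends on this description.} Neither section relies on any result from the papers that we cite.

\paragraph*{More related research.}
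Kang, Pernice and Vondr\'ak \cite{KPV22} recorded an additive refinement of the bound of \cite{BD21}, which our first proof also gives, and improved the ratio to $1-1/e+0.0001$. Computer-assisted proofs raised it to $0.71$ \cite{LRW23}, $0.72$ \cite{CW23} and $0.7292$ \cite{GK26}. The exact ratio, $0.738024\ldots$, was recently determined by Jiang, Gao and Cai \cite{JGC26} and by Lin et al.\ \cite{Lin26}, who solve a variational problem. These results imply Theorem 1, but with far longer proofs.

The ingredients of our first proof are standard. The split of the gain from trade into the surpluses of the two agents appears in McAfee \cite{McA08}, and Liu, Ren and Wang \cite{LRW23} start from our identity (\ref{eq:opt}) and a sharper form of (\ref{eq:price}). Bounding the gain from trade by one agent's profit is common in the study of mechanisms in which an agent makes the offer, e.g., \cite{DMSW22}. The closest such result is by Dobzinski and Shaulker \cite{DS24}, who obtain $1-1/e$ of the optimal welfare by letting the buyer name the price \emph{after} learning his value. Their mechanism is not a posted price, and it is not DSIC for the buyer.

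\section{Model}

The seller's value $s$ and the buyer's value $b$ are independent nonnegative random variables, with distribution functions $F_s$ and $F_b$. Atoms and unbounded supports are allowed. We write $z^+=\max\{z,0\}$.

A posted-price mechanism chooses a price $p$, possibly at random, independently of $s$ and $b$. If $s\leq p\leq b$, the buyer gets the item and pays $p$ to the seller. Otherwise nothing changes hands. No agent can affect the price, and each is free to refuse it, so every such mechanism is DSIC, ex-post individually rational and budget balanced. The welfare of the price $p$ and the optimal welfare are
\begin{align*}
W(p)&=E[s]+E\big[(b-s)\cdot\ind\{s\leq p\leq b\}\big],\\
\OPT&=E[\max\{s,b\}]=E[s]+E[(b-s)^+].
\end{align*}
For a random price, $\ALG$ denotes the expectation of $W(p)$. We may assume that both values have finite means.\footnote{If $E[s]=\infty$, every price has infinite welfare. If $E[s]<\infty$ and $E[b]=\infty$, then every price with $F_s(p)>0$ has infinite welfare by (\ref{eq:price}), and both mechanisms below post such a price with positive probability.}

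\section{A (1-1/e)-Approximation from the Buyer's Surplus}
\label{sec:quantile}

For $0<x<1$ let $q(x)=\min\{v : F_s(v)\geq x\}$ be the seller's $x$-quantile. Then $F_s(q(x))\geq x$, and as usual $q(x)$ is distributed like $s$ when $x$ is uniform in $(0,1)$. The \emph{Random-Quantile mechanism} of \cite{BD21} is:
\begin{itemize}
\item \textit{Draw $x$ from the probability density $1/x$ on $[1/e,1)$.}
\item \textit{Post the price $q(x)$.}
\end{itemize}

\begin{theorem}\label{thm:quantile}
For all $F_s$ and $F_b$, the Random-Quantile mechanism satisfies
\[
\ALG\;\geq\;\OPT-\frac{E[b]}{e}\;\geq\;\Big(1-\frac1e\Big)\OPT .
\]
\end{theorem}
\begin{proof}
Let $g(v)=E[(b-v)^+]$. By independence,
\begin{equation}\label{eq:opt}
\OPT=E[s]+E[g(s)]=E[s]+\int_0^1 g(q(x))\,dx .
\end{equation}
Whenever the seller accepts a price $p$, the gain from trade is at least $(b-p)^+$. So, again by independence,
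\begin{equation}\label{eq:price}
W(p)\;\geq\; E[s]+F_s(p)\,g(p).
\end{equation}
Put $p=q(x)$, use $F_s(q(x))\geq x$, average with density $1/x$, and subtract from (\ref{eq:opt}):
\[
\OPT-\ALG\;\leq\;\int_0^1 g(q(x))\,dx-\int_{1/e}^1 x\,g(q(x))\,\frac{dx}{x}\;=\;\int_0^{1/e}g(q(x))\,dx .
\]
The theorem follows, since $g(v)\leq E[b]\leq \OPT$ for every $v\geq 0$.
\end{proof}

The mechanism uses only $F_s$, so this proves Theorem 2. Some price is at least as good as the average, so it proves Theorem 1 too. We can also name such a price. Note that $F_s(p)\,g(p)$ is exactly the buyer's expected utility when $p$ is posted.

\begin{corollary}
Any price $p^*\geq 0$ that maximizes $F_s(p)\,g(p)$ satisfies $W(p^*)\geq(1-1/e)\,\OPT$, and such a price exists.
\end{corollary}
\begin{proof}
The proof above shows that the right-hand side of (\ref{eq:price}) is at least $(1-1/e)\,\OPT$ on average over the random price. Hence so is its maximum. The maximum is attained because $F_s\cdot g$ is nonnegative, is upper semicontinuous, and tends to $0$ at infinity.
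\end{proof}

\section{A 2/3-Approximation by Completing a Square}
\label{sec:uniform}

We now give the second proof. The mechanism, due to Cai and Wu \cite{CW23}, needs only the seller's mean:
\begin{itemize}
\item \textit{Post a price drawn uniformly from $[0,\,3E[s]]$.}
\end{itemize}

\begin{theorem}\label{thm:uniform}
For all $F_s$ and $F_b$, this mechanism satisfies $\ALG\geq\frac23\,\OPT$.
\end{theorem}
\begin{proof}
If $E[s]=0$, the price is $0$ and the outcome is optimal. Otherwise choose units so that $E[s]=1$. Let
\[
\ell=(\min\{b,3\}-s)^+ \qquad\text{and}\qquad h=(b-3)^+ .
\]
Thus $\ell$ is the length of the interval of prices in $[0,3]$ that both agents accept, and given $s$ and $b$, trade occurs with probability $\ell/3$. Also $(b-s)^+\leq \ell+h$, with equality when $\ell>0$. Therefore
\[
\OPT\leq 1+E[\ell]+E[h] \qquad\text{and}\qquad \ALG=1+\tfrac13\,E[\ell^2+\ell h].
\]
Now $\ell^2\geq 2\ell-1$. Moreover $\ell h\geq(3-s)h$, since $h>0$ forces $\min\{b,3\}=3$. By independence $E[(3-s)h]=2E[h]$, and so
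\[
\ALG\;\geq\;1+\tfrac13\big(2E[\ell]-1+2E[h]\big)\;=\;\tfrac23\big(1+E[\ell]+E[h]\big)\;\geq\;\tfrac23\,\OPT. \qedhere
\]
\end{proof}

This is Theorem 3. It contains Theorem 2, and choosing a price that is at least as good as the average gives Theorem 1 with the better constant.

\begin{corollary}
For all $F_s$ and $F_b$, some price $p\in[0,\,3E[s]]$ satisfies $W(p)\geq\frac23\,\OPT$.
\end{corollary}

\section{Discussion}

Blumrosen and Dobzinski remark that their price distribution resembles distributions that arise in robust monopoly pricing. The first proof explains the resemblance. View $x\mapsto g(q(x))$ as a demand curve inside the box $[0,1]\times[0,E[b]]$. By (\ref{eq:opt}), the optimal gain from trade is the area under this curve. By (\ref{eq:price}), the price $q(x)$ gains at least the inscribed rectangle of width $x$, which is what a monopolist would earn. The proof shows that a random rectangle falls short of the whole area, in expectation, by at most $1/e$ of the box. With the two axes exchanged, this is the $1/e$ regret bound of Bergemann and Schlag \cite{BS08} for a monopolist with no prior, who uses the same density.

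Neither proof gives up anything in the worst-case ratio. No distribution over the seller's quantiles guarantees more than $1-1/e$ \cite{KPV22}, and the uniform price obtains exactly $2/3$ when $s=1$ and $b=2$. It would be interesting to find an equally short argument for a ratio closer to the optimal $0.738024\ldots$.

\end{document}
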